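\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts}
\usepackage[english]{babel}
\def\g{\gamma}
\def\G{\Gamma}
\def\d{\delta}
\def\p{\varphi}
\def\e{\varepsilon}
\def\l{\lambda}
\def\L{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\hR{{\mathfrak R}}
\def\bs{~\hfill\rule{7pt}{7pt}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{Large Fourier Quasicrystals and the Beurling--Helson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\bf Abstract.}
We give a short proof of Favorov's theorem that a uniformly discrete
large Fourier quasicrystal on $\R^d$, whose Fourier transform has
variation $O(r^d)$ on centered balls of radius $r$, is supported on
finitely many disjoint translated lattices. The proof needs neither
Cohen's Idempotent Theorem nor any version of Wiener's Theorem. It
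applies Kahane's argument for the Beurling--Helson Theorem to the
displacement of a point from the support.
\medskip
\end{quote}
}

\section{Introduction}

For a function $\p$ in the Schwartz space $S(\R^d)$ we put
$$
 \hat\p(y)=\int_{\R^d}\p(x)e^{-2\pi i\la x,y\ra}dx,
$$
and for a tempered distribution $f$ we put $\hat f(\p)=f(\hat\p)$.

Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let
$B(r)=B(0,r)$. A subset of $\R^d$ is {\it discrete} if it has finitely
many points in each ball, {\it uniformly discrete} if the distances
between its distinct points have a positive lower bound, and
{\it relatively dense} if it meets all balls of some fixed radius.
A {\it full-rank lattice} is the image of $\Z^d$ under an invertible
linear map. Equivalently, it is a discrete and relatively dense subgroup
of $\R^d$.

As in \cite{F3}, a {\it Fourier quasicrystal} is a measure $\mu$ such that
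$$
 \mu=\sum_{\l\in\L}a_\l\d_\l\quad(a_\l\neq0),\qquad
 \hat\mu=\sum_{\g\in\G}b_\g\d_\g,
$$
where $\L$ and $\G$ are countable, and the variations $|\mu|(B(r))$ and
$|\hat\mu|(B(r))$ are bounded by a polynomial in $r$. The set $\G$ may be
dense. We call $\mu$ {\it uniformly discrete} when its support $\L$ is so,
and {\it large} when $\inf_{\L}|a_\l|>0$. We always assume $\mu\neq0$.
\medskip

Our subject is the effect on $\L$ of the growth condition
\begin{equation}\label{m}
 |\hat\mu|(B(r))=O(r^d),\qquad r\to\infty.
\end{equation}
The first results go back to Y.~Meyer \cite{M}, A.~C\'ordoba \cite{C} and
M.~Kolountzakis \cite{K}. They are summarized in \cite{F5} as follows.

\begin{Th}\label{T1}
Suppose that a uniformly discrete Fourier quasicrystal satisfies
\eqref{m} and that its masses $a_\l$ take finitely many values. Then
finitely many translates of full-rank lattices have union $\L$.
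\end{Th}

S.~Favorov showed in \cite{F2} that it is enough for the moduli $|a_\l|$
to take finitely many values. He then removed the finiteness assumption.

\begin{Th}[\cite{F3}, see also \cite{F4}]\label{T2}
The support of a uniformly discrete large Fourier quasicrystal
satisfying \eqref{m} can be partitioned into finitely many translates of
full-rank lattices.
\end{Th}

The lattices may be incommensurable. The proof in \cite{F3} has five
steps. One constructs a measure on the Bohr compactification whose
Fourier coefficients are the $a_\l$; makes it idempotent by a local
version of Wiener's Theorem; applies Cohen's Idempotent Theorem \cite{Co};
applies the description \cite{K} of the discrete sets in the coset ring;
and removes the cosets of lower dimension by the theory of almost
periodic measures. The later treatment \cite{F5} also rests on the
theorems of Wiener and Cohen, and we know of no earlier proof that avoids
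them.

Here we give a direct proof, whose tools are Parseval's identity,
dominated convergence and compactness. At no extra cost it uses
\eqref{m} only along a sequence of radii.

\begin{Th}\label{T3}
Let $\mu$ be a uniformly discrete large Fourier quasicrystal on $\R^d$
with
\begin{equation}\label{m1}
 \liminf_{r\to\infty}r^{-d}|\hat\mu|(B(r))<\infty.
\end{equation}
Then $\L$ is the union of finitely many pairwise disjoint sets
$\l_j+L_j$, where the $L_j$ are full-rank lattices.
\end{Th}

For a compact abelian group $K$, let $A(K)$ be the algebra of absolutely
convergent Fourier series on $K$, and let $\|f\|_A$ be the sum of the
moduli of the Fourier coefficients of $f$. The model for our argument is
the following classical result, which is not itself used.

\begin{Th}[A.~Beurling, H.~Helson \cite{BH}]\label{T4}
If $p:\R/\Z\to\R/\Z$ is continuous and
$\sup_{n\in\Z}\|e^{2\pi inp}\|_A<\infty$, then $p(x)=kx+p(0)$ for some
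$k\in\Z$.
\end{Th}

We need a local version with a weight. When $p$ is defined only on the
set where $w>0$, the product $we^{2\pi i\la n,p\ra}$ is understood to be
zero outside this set.

\begin{Th}\label{T5}
Let $w\ge0$ be a continuous function on a compact abelian group $K$, let
$U=\{w>0\}$, and let $p:U\to B(1/4)\subset\R^d$ be a continuous map with
$$
 M:=\sup_{n\in\Z^d}\|we^{2\pi i\la n,p\ra}\|_A<\infty.
$$
Then for each $c>0$ there is a neighborhood $V$ of $0$ in $K$ such that,
whenever $w(x)\ge c$ and $s,t\in V$, the points $x+s$, $x+t$, $x+s+t$ lie
in $U$ and
\begin{equation}\label{aff}
 p(x+s+t)+p(x)=p(x+s)+p(x+t).
\end{equation}
\end{Th}

We apply this with $p(x)$ equal to the vector to $x$ from the nearest
point of $\L$. Then \eqref{aff} says that if three vertices of a
parallelogram lie in $\L$, and its sides are small in the Bohr topology,
then the fourth vertex lies in $\L$. The lattices are read off from this
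property.

The method of proof of Theorem \ref{T5} is due to J.-P.~Kahane \cite{Ka},
who used it for Theorem \ref{T4}; see the accounts of V.~Lebedev \cite{L}
and T.~Sanders \cite{S}. He averages over $n$ to detect the set where the
second difference of $p$ vanishes, and bounds its measure from below by
the $\ell^4$-norm of Fourier coefficients. The use of the Bohr
compactification in this problem goes back to Meyer, and the smoothing of
$\mu$ by a narrow bump function is taken from \cite{F3}. What we add is
the reduction in Lemma \ref{L1}, the localization in Theorem \ref{T5},
and the passage from \eqref{aff} to lattices.
\medskip

The paper \cite{F3} contains a second criterion, which complements a
result of N.~Lev and A.~Olevskii \cite{LO} and does not assume \eqref{m}.
For completeness we deduce it at the end from the same function $p$. That
deduction is a shortened form of Favorov's approach through almost
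periods \cite{F1}, \cite{F3}.

\begin{Th}[\cite{F3}]\label{T6}
If $\mu$ is a large Fourier quasicrystal and $\L-\L$ is discrete, then
$\L$ consists of finitely many translates of one full-rank lattice.
\end{Th}

\section{Quasicrystals and the Bohr compactification}

We begin with some standard facts (see \cite{Ru}, Ch.~1). Integrals over a
compact abelian group $K$ are taken with respect to the Haar probability
measure, which is positive on nonempty open sets. We write
$c_f(\chi)=\int f\bar\chi$ for the Fourier coefficients of $f$. The norm
$\|\cdot\|_A$ is submultiplicative and invariant under complex
conjugation. An integrable function with $\sum_\chi|c_f(\chi)|<\infty$
agrees almost everywhere with a continuous one.

The Bohr compactification $\hR$ of $\R^d$ is a compact abelian group that
contains $\R^d$ as a dense subgroup. The inclusion is continuous, and the
characters of $\hR$ are the continuous extensions of the functions
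$e^{2\pi i\la x,\g\ra}$, $\g\in\R^d$. If $O\subset\hR$ is open and
nonempty, then the sets $O+y$, $y\in\R^d$, cover $\hR$, so finitely many
of them do. Hence
\begin{equation}\label{rd}
 O\cap\R^d\ \mbox{ is relatively dense in }\R^d.
\end{equation}

\begin{Lem}\label{L1}
Let $\mu$ be a uniformly discrete Fourier quasicrystal. There are a
continuous function $w\ge0$ on $\hR$ and a continuous map $p$ from
$U=\{w>0\}$ to $B(1/4)$ with the following properties.

{\rm(i)} For $\l\in\L$ we have $w(\l)=|a_\l|^2$ and $p(\l)=0$. For
$x\in U\cap\R^d$ we have $x-p(x)\in\L$.

{\rm(ii)} If \eqref{m1} holds, then
$\sup_{\xi\in\R^d}\|we^{2\pi i\la\xi,p\ra}\|_A<\infty$.
\end{Lem}

{\bf Proof}. Fix $0<\d<1/5$ such that the balls $B(\l,\d)$, $\l\in\L$, are
disjoint, and put $p(x)=x-\l$ for $x\in B(\l,\d)$. Take a
$C^\infty$-function $\psi$ supported in $B(\d)$ with $\psi(0)=1$. For
$\xi\in\R^d$, the convolution of $\mu$ with $\psi(x)e^{2\pi i\la\xi,x\ra}$
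is
\begin{equation}\label{f}
 f_\xi(x)=\sum_{\l\in\L}a_\l\psi(x-\l)e^{2\pi i\la\xi,x-\l\ra}
 =\sum_{\g\in\G}b_\g\hat\psi(\g-\xi)e^{2\pi i\la x,\g\ra}.
\end{equation}
Since $\hat\psi\in S(\R^d)$ and $|\hat\mu|$ grows polynomially, $f_\xi$
extends to an element of $A(\hR)$ with norm
$$
 N(\xi)=\sum_{\g\in\G}|b_\g|\,|\hat\psi(\g-\xi)|<\infty.
$$
Put $w=|f_0|^2$ and $g_\xi=f_\xi\overline{f_0}$ on $\hR$. The first sum in
\eqref{f} has at most one nonzero term. Thus $U\cap\R^d\subset\L+B(\d)$,
property (i) holds, and on $\R^d$
\begin{equation}\label{g}
 g_\xi=we^{2\pi i\la\xi,p\ra}=f_{\xi+\eta}\overline{f_\eta}
 \qquad\mbox{for all }\xi,\eta\in\R^d.
\end{equation}
The set $U\cap\R^d$ is dense in $U$. So if $\xi$ is the $j$-th basis
vector, the continuous function $g_\xi/w$ maps $U$ into the arc
$\{e^{2\pi i\theta}:|\theta|\le1/5\}$, and $(2\pi)^{-1}\arg(g_\xi/w)$ is a
continuous extension to $U$ of the $j$-th coordinate of $p$. By density,
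$|p|\le\d$ on $U$ and \eqref{g} holds on all of $\hR$.

Now assume \eqref{m1}. The ball $B(y,r)$ lies in $B(2r)$ or in $B(2|y|)$.
Therefore
\begin{align*}
 \int_{B(r)}N(\eta)\,d\eta
 &=\int_{\R^d}|\hat\psi(y)|\,|\hat\mu|(B(y,r))\,dy\\
 &\le\|\hat\psi\|_{L^1}|\hat\mu|(B(2r))
 +\int_{\R^d}|\hat\psi(y)|\,|\hat\mu|(B(2|y|))\,dy.
\end{align*}
The last integral is finite and independent of $r$. Hence there is a
constant $C$ such that the mean value of $N$ over $B(r)$ is at most $C$
for some arbitrarily large $r$. Given $\xi$, take such an $r>2|\xi|$. The
mean value of $N(\xi+\eta)+N(\eta)$ over $\eta\in B(r/2)$ is at most
$2^{d+1}C$. So for some $\eta$ both terms are at most $2^{d+1}C$, and
\eqref{g} gives
$$
 \|g_\xi\|_A\le N(\xi+\eta)N(\eta)\le(2^{d+1}C)^2.
$$
This proves (ii). \bs

\section{The Beurling--Helson Theorem with a weight}

This section contains the proof of Theorem \ref{T5}. For a continuous
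function $f$ on $K$ define a function on $K^3$ by
$$
 Df(x,s,t)=f(x)\,\overline{f(x+s)}\,\overline{f(x+t)}\,f(x+s+t).
$$
Note that $D(fg)=Df\cdot Dg$.

\begin{Lem}\label{L2}
We have $\|Df\|_A\le\|f\|_A^4$ and
$\int_{K^3}Df=\sum_\chi|c_f(\chi)|^4$.
\end{Lem}

{\bf Proof}. Each of the four factors is the composition of $f$ or
$\bar f$ with a continuous homomorphism $K^3\to K$, and so has norm at
most $\|f\|_A$. Next, the function $h(s)=\int f(x+s)\overline{f(x)}\,dx$
has Fourier coefficients $|c_f(\chi)|^2$. The substitution $y=x+t$ gives
$\int Df=\int|h|^2$, and Parseval's identity applies. \bs
\medskip

{\bf Proof of Theorem \ref{T5}}. Write $g_n=we^{2\pi i\la n,p\ra}$; these
functions are continuous on $K$. On the open set
$\Omega=\{Dw>0\}\subset K^3$ define the continuous map
$$
 \Phi(x,s,t)=p(x)-p(x+s)-p(x+t)+p(x+s+t).
$$
Then $Dg_n=Dw\cdot e^{2\pi i\la n,\Phi\ra}$ on $\Omega$, and $Dg_n=0$
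elsewhere. Since $|\Phi|<1$, the only value of $\Phi$ that can lie in
$\Z^d$ is $0$. Consequently the averages
$$
 G_k=k^{-d}\sum_{n\in\{1,\dots,k\}^d}Dg_n
$$
converge boundedly and pointwise, as $k\to\infty$, to the function $G$
that equals $Dw$ on $\{\Phi=0\}$ and $0$ elsewhere.

By Lemma \ref{L2}, $\|G_k\|_A\le M^4$. By dominated convergence, each
Fourier coefficient of $G_k$ tends to that of $G$. Hence
$\sum_\chi|c_G(\chi)|\le M^4$, and $G$ agrees almost everywhere with a
continuous function $H$. The identities
$$
 H\cdot(H-Dw)=0\ \mbox{ on }K^3,\qquad H\cdot\Phi=0\ \mbox{ on }\Omega
$$
hold almost everywhere, because $G$ satisfies them. By continuity they
hold everywhere. So the open set $O=\{H\neq0\}$ is contained in $\Omega$,
and $\Phi=0$ on $O$.

We claim that $(x_0,0,0)\in O$ for every $x_0\in U$. Suppose not. Then
$H(x_0,0,0)=0<Dw(x_0,0,0)$, so $H\neq Dw$ on a neighborhood $Q$ of
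$(x_0,0,0)$. By the first identity, $H=0$ on $Q$. Choose a neighborhood
$E$ of $x_0$ with $E\times(E-E)\times(E-E)\subset Q$, and a continuous
$\p\ge0$ that vanishes outside $E$ and is positive at $x_0$. Then $D\p$
vanishes outside $Q$, and therefore
\begin{equation}\label{z}
 \int_{K^3}D\p\cdot G=\int_{K^3}D\p\cdot H=0.
\end{equation}
On the other hand, put $\kappa=\int\p w^2>0$. For every $n$, Parseval's
identity gives
$$
 \kappa=\int_K\p g_n\,\overline{g_n}
 =\sum_\chi c_{\p g_n}(\chi)\,\overline{c_{g_n}(\chi)}
 \le M\sup_\chi|c_{\p g_n}(\chi)|.
$$
By Lemma \ref{L2},
$$
 \int_{K^3}D\p\cdot Dg_n=\sum_\chi|c_{\p g_n}(\chi)|^4\ge(\kappa/M)^4.
$$
Averaging over $n$ and passing to the limit, we get
$\int D\p\cdot G\ge(\kappa/M)^4$. This contradicts \eqref{z} and proves
the claim.

Thus the open set $O$ contains the compact set
$\{w\ge c\}\times\{0\}\times\{0\}$. It therefore contains
$\{w\ge c\}\times V\times V$ for some neighborhood $V$ of $0$, as
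required. \bs

\section{Decomposition of the support into lattices}

{\bf Proof of Theorem \ref{T3}}. Take $w$ and $p$ from Lemma \ref{L1}, and
apply Theorem \ref{T5} with $K=\hR$ and $c=\inf_\L|a_\l|^2>0$. We may
assume that the resulting neighborhood $V$ is open and that $V=-V$. For
$\l\in\L$ put
$$
 P_\l=V\cap(\L-\l),
$$
and let $L_\l$ be the subgroup of $\R^d$ generated by $P_\l$.

Let $s,t\in P_\l$. Since $p$ vanishes at $\l$, $\l+s$ and $\l+t$, identity
\eqref{aff} gives $p(\l+s+t)=0$. By Lemma \ref{L1}(i), $\l+s+t\in\L$. In
other words, $P_\l\subset P_{\l+s}$. As $-s\in P_{\l+s}$, the opposite
inclusion holds as well. Thus
$$
 P_{\l+s}=P_\l\quad\mbox{and}\quad -s\in P_\l\qquad
 \mbox{for all }s\in P_\l.
$$
Every element of $L_\l$ is therefore a finite sum of elements of $P_\l$.
Induction on the number of terms shows that $\l+L_\l\subset\L$ and that
$L_{\l'}=L_\l$ for all $\l'\in\l+L_\l$. So any two of the cosets
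$\l+L_\l$ are equal or disjoint, and their union is $\L$.

There are only finitely many of these cosets. Indeed, $\hR$ is covered by
finitely many translates of an open set $V_0$ with $V_0-V_0\subset V$. Two
points of $\L$ in the same translate differ by an element of $V$, and
hence lie in the same coset.

Finally, each $L_\l$ is a full-rank lattice. It is discrete because
$\l+L_\l\subset\L$. The set
$$
 \{t\in\hR:\ \l+t\in U,\ \ t-p(\l+t)\in V\}
$$
is open and contains $0$, so by \eqref{rd} its intersection with $\R^d$ is
relatively dense. For each $t$ in this intersection, the point
$t-p(\l+t)$ belongs to $P_\l$ by Lemma \ref{L1}(i), and lies within
distance $1/4$ of $t$. Hence $L_\l$ is relatively dense. \bs
\medskip

Since \eqref{m} implies \eqref{m1}, Theorem \ref{T2} follows.
\medskip

{\bf Proof of Theorem \ref{T6}}. The point $0$ is isolated in $\L-\L$, so
$\L$ is uniformly discrete. Take $w$ and $p$ from Lemma \ref{L1}; only
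part (i) is needed. By (i) and \eqref{rd}, $\L$ is relatively dense. Hence
for some $R$ any two points of $\L$ are joined by a finite chain in $\L$
with steps shorter than $R$. Choose $0<\e<1/2$ so that distinct points of
the finite set $F=(\L-\L)\cap B(R+1)$ are more than $2\e$ apart.

Since $\mu$ is large, the closure of $\L$ in $\hR$ is a compact subset of
$U$, and $p$ vanishes on it. So there is a neighborhood $V=-V$ of $0$ such
that $\l+t\in U$ and $|p(\l+t)|<\e$ for all $\l\in\L$, $t\in V$. Fix
$t\in V\cap\R^d$. If $\l,\l'\in\L$ and $|\l-\l'|<R$, then the vectors
$$
 \l-\l'\qquad\mbox{and}\qquad
 \bigl(\l+t-p(\l+t)\bigr)-\bigl(\l'+t-p(\l'+t)\bigr)
$$
belong to $F$ and are less than $2\e$ apart, so they are equal. Passing
along chains, we see that $\tau(t)=t-p(\l+t)$ does not depend on $\l$.
Thus $\L+\tau(t)\subset\L$. The vector $\tau(t)+\tau(-t)$ lies in $\L-\L$
and is shorter than $2\e$, so it is zero. It follows that
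$\L+\tau(t)=\L$.

The group $L=\{\tau:\L+\tau=\L\}$ is discrete. It is relatively dense by
\eqref{rd}, because $|\tau(t)-t|<\e$. So $L$ is a full-rank lattice, and
$\L$ has finitely many points in a bounded fundamental domain of $L$. \bs

\end{document}
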